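\documentclass[11pt]{article}
\title{Birkhoff--Grothendieck Splitting and Finiteness of Cohomology\\ on the Quantum Projective Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{nosep}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A_q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
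\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fm}{\mathfrak m}
\newcommand{\nb}{\overline\nabla}
\newcommand{\irr}{\operatorname{irr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\trq}{\operatorname{tr}'}

\begin{document}
\maketitle

\begin{abstract}
We determine which polynomial holomorphic vector bundles on the quantum
projective line obey the Birkhoff--Grothendieck theorem. Such a bundle is a
direct sum of standard line bundles if and only if its first Dolbeault
cohomology is finite-dimensional. The proof attaches to each bundle an
integer, its irregularity at infinity, and shows that this integer gives the
exact growth rate of the cohomology. We then settle the polynomial case of
the holomorphic splitting conjecture of Aschieri, Khalkhali and Landi. Its
uniqueness assertion is true. Its existence assertion fails in every rank: a
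very general connection on a free module of rank at least two is
irreducible, and the category of all bundles is strictly wild. Finally, we
prove the conjecture of the same authors that the complex structure of the
quantum sphere is the unique solution of a variational problem for covariant
twisted positive Hochschild cocycles.
\end{abstract}

\tableofcontents
\parskip=.75ex

\section{Introduction}

A holomorphic vector bundle of rank $r$ on the Riemann sphere is determined
by $r$ integers. By the theorem of Birkhoff and Grothendieck
\cite{Grothendieck}, it is isomorphic to exactly one of the sums
\[
  \cO(k_1)\oplus\cdots\oplus\cO(k_r),\qquad k_1\geq\cdots\geq k_r.
\]
The usual proof starts from the finite-dimensionality of cohomology. The
main result of this paper is that for polynomial bundles on the quantum
projective line this finiteness can fail, and that its failure is the only
obstruction to such a splitting.

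We work in the framework of Khalkhali, Landi and van Suijlekom (KLvS)
\cite{KLvS}. Let $0<q<1$, and let $\A$ be the coordinate algebra of the
standard Podle\'s sphere. A \emph{polynomial holomorphic bundle} is a
finitely generated projective left $\A$-module $\cE$ together with a
$\bar\partial$-connection
\[
  \nb:\cE\longrightarrow\Omega^{0,1}(\A)\otimes_{\A}\cE .
\]
The kernel and cokernel of $\nb$ are the Dolbeault cohomology groups
$H^0(\cE)$ and $H^1(\cE)$. The quantum Hopf fibration provides line modules
$\cL_n$ with distinguished connections. These are the \emph{standard lines}
$\cO_q(k)=\cL_{-k}$.

The cohomology of the standard lines was computed in \cite{KLvS,KM}.
Nonstandard holomorphic structures on the modules $\cL_n$ were found by
Graveman, La Rue, MacArthur, Pesin and Wei \cite{Graveman} and studied
further in \cite{BGK}. In higher rank, Aschieri, Khalkhali and Landi proved
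that a bundle which has a filtration with standard line quotients is a sum
of standard lines \cite[Theorem~5.1]{AKL}. They asked which other bundles
are generated by standard lines. They also conjectured that every bundle is
a sum of modules $\cL_n$ with possibly nonstandard connections, with unique
summands \cite[Conjecture~2.10]{AKL}. The conjecture is posed for the
polynomial category, in which their splitting theorems are proved, and
separately for a smooth completion. We treat the polynomial category.

For an arbitrary polynomial holomorphic bundle we prove
\begin{equation}
  \cE\simeq\cO_q(k_1)\oplus\cdots\oplus\cO_q(k_r)
  \ \text{ for some }k_i
  \quad\Longleftrightarrow\quad
  \dim H^1(\cE)<\infty
  \label{eq:main}
\end{equation}
(Theorem~\ref{thm:splitting}). No filtration or equivariance is assumed,
and nothing is assumed about the underlying projective module. Finiteness is
preserved by extensions, so \eqref{eq:main} contains the splitting theorem
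of \cite{AKL}. It also answers the generation question, and it identifies
the exact class of polynomial bundles for which a comparison with coherent
sheaves can preserve cohomology
(Corollaries~\ref{cor:generation} and~\ref{cor:sheaves}).

The proof is suggested by the case $q=1$. Polynomial functions on the sphere
are then regular functions on the complement of the diagonal in
$\mathbb P^1\times\mathbb P^1$. A polynomial $\bar\partial$-connection is a
family of ordinary differential equations on the affine lines of one ruling,
and these equations may have irregular singularities along the diagonal. For
$q<1$ the diagonal survives as a valuation on the division ring of fractions
of $\A$. We use it to define an integer $\irr(\cE)\geq0$, and we construct
an exhaustive filtration of $H^1(\cE)$ with
\begin{equation}
  \dim H^1_k(\cE)=2k\irr(\cE)+\mathrm{const}\qquad(k\gg0)
  \label{eq:intro-growth}
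\end{equation}
(Theorem~\ref{thm:growth}). When the irregularity vanishes, the connection
is locally nilpotent, and a basis of holomorphic sections over the quantum
plane gives the splitting. Measuring irregularity by pairs of lattices, and
relating it to an index, are ideas from the theory of ordinary differential
equations \cite{Deligne,GL,Malgrange,Moser}.

The same valuation disproves the existence assertion of the splitting
conjecture. For each $r\geq2$ and each bound on the degree of the connection
matrix, all connections on $\A^r$ outside a countable union of proper
subvarieties have no holomorphic submodule of intermediate rank
(Theorem~\ref{thm:generic}). Moreover, the category of bundles contains the
category of pairs of matrices as a full subcategory
(Theorem~\ref{thm:wild}). The uniqueness assertion is correct, and holds
for decompositions into indecomposable bundles of any rank
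(Theorem~\ref{thm:KS}).

A second conjecture in \cite{AKL} concerns the complex structure of the base.
Following Connes \cite[Section~VI.2]{Connes}, it predicts that the KLvS
cocycle $\varphi_q$ uniquely minimizes an energy among the covariant twisted
positive cocycles in its cyclic class. We prove this, and show moreover that
every such cocycle is the sum of $\varphi_q$ and a positive cocycle
(Theorem~\ref{thm:variational}).

Section~\ref{sec:calculus} expresses the calculus in a rational coordinate.
Section~\ref{sec:growth} proves \eqref{eq:intro-growth}, and
Section~\ref{sec:splitting} proves \eqref{eq:main}.
Section~\ref{sec:nonsplit} deals with the splitting conjecture.
Section~\ref{sec:variational} proves the variational principle and depends
only on Section~\ref{subsec:conventions}.

Below, ``bundle'' means polynomial holomorphic bundle, and morphisms are
$\A$-linear maps that intertwine the connections. We make no assertion about
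smooth or $C^*$-algebraic completions.

\section{The KLvS calculus in a rational coordinate}
\label{sec:calculus}

We first collect the facts about the quantum Hopf fibration that will be
used. We then pass to fractions, where a $\bar\partial$-connection becomes a
linear endomorphism.

\subsection{Line modules and twisted bundles}
\label{subsec:conventions}

Our conventions are those of \cite{AKL,KLvS}. The $*$-algebra
$\cS=\mathcal A(\mathrm{SU}_q(2))$ has generators $a,c$ and relations
\[
  ac=qca,\quad ac^*=qc^*a,\quad cc^*=c^*c,\quad
  a^*a+c^*c=aa^*+q^2cc^*=1 .
\]
It is a noetherian domain, with a basis formed by the monomials
$a^ic^jc^{*l}$ ($i\geq0$) and $a^{*i}c^jc^{*l}$ ($i\geq1$). It is graded by
the \emph{weight} $|a|=|c|=-1$, $|a^*|=|c^*|=1$. The component of weight $n$
is $\cL_n$, and $\A=\cL_0$ is again a noetherian domain. Multiplication
identifies $\cL_m\otimes_{\A}\cL_n$ with $\cL_{m+n}$. The algebra $\A$ is
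generated by $t=B_0=cc^*$, $B_-=ac^*$ and $B_+=ca^*$, which satisfy
\begin{equation}
  B_\mp t=q^{\pm2}tB_\mp,\qquad B_+B_-=t(1-t),\qquad
  B_-B_+=q^2t(1-q^2t).
  \label{eq:relations}
\end{equation}

Let $X_-$ be the antiholomorphic tangent vector of \cite{KLvS}, and put
$Dx=q^{-|x|}X_-\triangleright x$. This operator lowers weights by two and is
determined by
\begin{equation}
  D(xy)=D(x)y+q^{-|x|}xD(y),\qquad
  Da=Dc=0,\quad Da^*=q^{-1}c,\quad Dc^*=-q^{-2}a .
  \label{eq:D}
\end{equation}
We identify $\Omega^{0,1}(\A)=\cL_{-2}\,\omega_-$ with $\cL_{-2}$. The
standard connection on $\cL_n$ is then $D:\cL_n\to\cL_{n-2}$. We use the
following facts from \cite[Sections~3 and~4]{KLvS}.
\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=3em]
\item $D$ is locally nilpotent. Its kernel is the quantum plane
$\cR=\C\langle a,c\rangle/(ac-qca)$, and $D:\cL_n\to\cL_{n-2}$ is onto for
$n\leq1$.
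\item $D^j(c^{*j})$ and $D^j(a^{*j})$ are nonzero multiples of $a^j$ and
$c^j$, respectively.
\item Let $h$ be the Haar state and $\|x\|^2=h(x^*x)$. Under the left
coaction $\Delta$ of $\cS$, one has an orthogonal decomposition
$\A=\bigoplus_{l\geq0}V_l$, with $V_l$ irreducible of dimension $2l+1$. The
spaces $DV_l$ are mutually orthogonal, and
$\|Df\|^2=q^{-1}[l][l+1]\|f\|^2$ for $f\in V_l$, where
$[l]=(q^{-l}-q^l)/(q^{-1}-q)$.
\end{enumerate}

For a bundle $\cE$, consider the graded module
\[
  M=\cS\otimes_{\A}\cE=\bigoplus_{n\in\mathbb Z}M_n,\qquad
  M_n=\cL_n\otimes_{\A}\cE .
\]
It is projective, hence torsion-free, over $\cS$. The connection extends
uniquely to an operator $\nb:M_n\to M_{n-2}$ with
\begin{equation}
  \nb(x\xi)=D(x)\xi+q^{-|x|}x\,\nb\xi
  \qquad(x\in\cS\text{ homogeneous},\ \xi\in M).
  \label{eq:leibniz}
\end{equation}
The component $M_{-m}$ with this operator is the twist
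$\cE(m)=\cO_q(m)\otimes_{\A}\cE$. Replacing $\cE$ by a twist only shifts the
grading of $M$.

\subsection{The degree at infinity}

In the division ring of fractions of $\cS$, put
\[
  z=ac^{-1},\qquad u=c^{-1}c^* .
\]
The element $u$ is central, and
\[
  zc=qcz,\qquad zt=q^2tz,\qquad B_-=zt,\qquad B_+=(1-t)z^{-1}.
\]
Hence the division ring of fractions $\cQ$ of $\A$ is that of the skew
polynomial ring $\C(z)[t]$, in which $f(z)t=tf(q^2z)$. The degree in $t$
extends to a homomorphism $\deg:\cQ^\times\to\mathbb Z$, and
\[
  \fo=\{f\in\cQ:\deg f\leq0\}
\]
is a noncommutative discrete valuation ring. Its maximal ideal is
$t^{-1}\fo=\fo t^{-1}$, and its residue field is $\C(z)$. If
$\deg f\leq k$, we call the residue of $t^{-k}f$ the \emph{symbol of $f$ in
degree $k$}.

For $n\in\mathbb Z$ put $\Omega^n=u^n\cL_{-2n}$, and write
$\Omega=\Omega^1$. Here the superscript denotes a tensor power: these are
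$\A$-bimodules with $\Omega^0=\A$ and $\Omega^m\Omega^n=\Omega^{m+n}$, and
$\Omega$ is isomorphic to $\Omega^{0,1}(\A)$.

\begin{lemma}\label{lem:basis}
The space $\Omega^n$ lies in $\cQ$ and has a basis of elements
\[
  t^kz^m+(\text{terms of degree less than }k),\qquad
  k\geq|n|,\quad |m-n|\leq k,
\]
one for each such pair $(k,m)$. In particular, nonzero elements of
$\Omega^n$ have degree at least $|n|$, and $\dim(\A\cap t^k\fo)=(k+1)^2$ for
$k\geq0$.
\end{lemma}

\begin{proof}
Take a basis monomial of $\cL_{-2n}$ with $i+j+l=2k$, and substitute $a=zc$
and $a^*=c^{-1}(1-t)z^{-1}$. For $a^ic^jc^{*l}$ one has $l=k-n$ and
$i+j=k+n$, and its product with $u^n$ is a nonzero multiple of $t^kz^i$. For
$a^{*i}c^jc^{*l}$ one has $j=k+n$ and $i+l=k-n$, and its product with $u^n$
has leading term a nonzero multiple of $t^kz^{-i}$. Every pair $(k,m)$ in
the statement occurs exactly once.
\end{proof}

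The proof also shows that $t^kz^m\in\Omega$ for $k\geq1$ and
$0\leq m\leq k+1$.

\subsection{Connections as linear endomorphisms}

It is known that the calculus of the quantum sphere becomes inner in a
stereographic coordinate; see \cite{CHZ}. We need this in the form
\begin{equation}
  (1-q^2)\,u\,Dx=zx-q^{-|x|}xz .
  \label{eq:inner}
\end{equation}
Both sides obey the Leibniz rule in \eqref{eq:D}. On $a$, $c$, $a^*$ and
$c^*$ both take the values $0$, $0$, $(q^{-1}-q)c^*$ and $(1-q^{-2})ua$.
This proves \eqref{eq:inner}.

Let $\cE$ be a bundle and put $V=\cQ\otimes_{\A}\cE$. The \emph{rank} of
$\cE$ is $r=\dim_{\cQ}V$. Since $\cE$ is flat, multiplication by $u^n$
identifies $M_{-2n}$ with the subspace $\Omega^n\cE$ of $V$. By
\eqref{eq:inner}, the map
\[
  Z\xi=z\xi-(1-q^2)\,u\,\nb\xi\qquad(\xi\in\cE)
\]
is $\A$-linear. It therefore extends to a $\cQ$-linear endomorphism $Z$ of
$V$. Combining \eqref{eq:leibniz} and \eqref{eq:inner}, we find that
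$(1-q^2)\nb:M_{-2n}\to M_{-2n-2}$ is identified with
\begin{equation}
  z-q^{2n}Z:\Omega^n\cE\longrightarrow\Omega^{n+1}\cE,
  \label{eq:twisted}
\end{equation}
where $z$ acts by left multiplication. In particular, $H^0(\cE)$ and
$H^1(\cE)$ are the kernel and cokernel of $z-Z:\cE\to\Omega\cE$. A module map
between bundles is holomorphic exactly when it intertwines their
endomorphisms $Z$.

For the free module $\A^r$ of row vectors, the connections are indexed by
matrices $B\in M_r(\Omega)$, through
\begin{equation}
  (z-Z)\xi=[z,\xi]+\xi B,\qquad\text{that is,}\qquad Z\xi=\xi(z-B).
  \label{eq:free}
\end{equation}
We denote this bundle by $\cE_B$.

\section{Irregularity and the growth of Dolbeault cohomology}
\label{sec:growth}

We now compute the size of $H^1(\cE)$. There are two steps. The first finds
filtrations of the source and target of $z-Z$ for which no cancellation
occurs in high degree. The second counts the dimensions of the filtered
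pieces.

\subsection{The growth formula}

A \emph{lattice} in $V$ is a finitely generated $\fo$-submodule that spans
$V$ over $\cQ$. Every lattice $\Lambda$ is free of rank $r$. The sets
$t^k\Lambda$ form an increasing family of lattices whose union is $V$. For
lattices $\Lambda\subset\Lambda'$, the \emph{index} $[\Lambda':\Lambda]$ is
the length of $\Lambda'/\Lambda$, which is finite.

\begin{definition}[Irregularity]
A pair of lattices $\Lambda\subset\Lambda'$ is \emph{admissible} if
$Z\Lambda\subset\Lambda'$. The \emph{irregularity} $\irr(\cE)$ is the least
index of an admissible pair.
\end{definition}

Admissible pairs exist, since one may take $\Lambda'=\Lambda+Z\Lambda$. The
irregularity is zero exactly when $Z$ preserves a lattice.

\begin{theorem}[Growth of cohomology]\label{thm:growth}
Let $\cE$ be a bundle and let $\Lambda\subset\Lambda'$ be an admissible pair
of least index. Let $H^1_k(\cE)$ be the image of
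$\Omega\cE\cap t^k\Lambda'$ in $H^1(\cE)$. Then $H^0(\cE)$ is
finite-dimensional, and there is an integer $C$ such that
\[
  \dim H^1_k(\cE)=2k\irr(\cE)+C
\]
for all large $k$. In particular, $H^1(\cE)$ is finite-dimensional if and
only if $\irr(\cE)=0$.
\end{theorem}

\subsection{Minimal pairs and Kronecker pencils}

The next argument is modelled on Moser's reduction of the order of a
singularity \cite{Moser}. It produces an analogue of Deligne's good lattices
\cite{Deligne}. Selecting them by minimizing an index is also reminiscent of
Willis's scale function \cite{Willis}.

\begin{lemma}\label{lem:minimal}
Let $\Lambda\subset\Lambda'$ be an admissible pair of least index. There is
an integer $k_0$ such that, for all $k\geq k_0$ and $v\in V$,
\[
  (z-Z)v\in t^k\Lambda'\quad\Longleftrightarrow\quad v\in t^k\Lambda .
\]
\end{lemma}

\begin{proof}
The inclusion and the map $Z$ induce $\C(z)$-linear maps
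\[
  \iota,\zeta:\Lambda/t^{-1}\Lambda\longrightarrow\Lambda'/t^{-1}\Lambda'
\]
between spaces of dimension $r$. We claim that
$\det(\mu\iota-\zeta)\in\C(z)[\mu]$ is not the zero polynomial.

Otherwise $\mu\iota-\zeta$ annihilates a polynomial vector
$\sum_{j=0}^dv_j\mu^j$ with $v_d\neq0$. Comparing coefficients gives
\[
  \zeta v_0=0,\qquad \zeta v_j=\iota v_{j-1}\quad(1\leq j\leq d),\qquad
  \iota v_d=0 .
\]
The $\C(z)$-span $L$ of the $v_j$ thus satisfies $\zeta L\subset\iota L$ and
$\dim\iota L<\dim L$. Let $\Lambda_1\subset\Lambda$ and
$\Lambda_1'\subset\Lambda'$ be the preimages of $L$ and $\iota L$. They form
an admissible pair, of index
\[
  [\Lambda':\Lambda]+(r-\dim L)-(r-\dim\iota L)<[\Lambda':\Lambda].
\]
This contradicts minimality and proves the claim.

The elements $q^{2k}z$ of $\C(z)$ are distinct. We may therefore choose
$k_0$ so that $q^{2k}z\iota-\zeta$ is invertible for all $k>k_0$. For
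$w\in\Lambda$,
\[
  (z-Z)(t^kw)=t^k(q^{2k}z-Z)w\in t^k\Lambda' .
\]
If $k>k_0$ and $w\notin t^{-1}\Lambda$, this element does not belong to
$t^{k-1}\Lambda'$. The lemma follows.
\end{proof}

\subsection{Counting sections of bounded degree}

We need an elementary inequality. Let $W$ be a finite-dimensional
$\C$-subspace that spans a $\C(z)$-vector space $L$ of dimension $s$.
Consider the complex of $\C(z)$-vector spaces
\[
  W\otimes_\C\C(z)\longrightarrow(W+zW)\otimes_\C\C(z)\longrightarrow L,
\]
with first map $w\otimes f\mapsto zw\otimes f-w\otimes zf$ and second map
given by multiplication. The second map is onto. The first is injective, as
one sees by clearing denominators and taking the highest power of $z$ in the
second factor. Thus $\dim_\C(W+zW)\geq\dim_\C W+s$. Applying this twice
gives
\begin{equation}
  \dim_\C(z^{-1}W+W+zW)\geq\dim_\C W+2s .
  \label{eq:expansion}
\end{equation}

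\begin{lemma}\label{lem:count}
Let $P$ be a finitely generated $\A$-submodule that spans $V$. For a lattice
$\Lambda$, put $d_k(P,\Lambda)=\dim_\C(P\cap t^k\Lambda)$. These numbers are
finite. For lattices $\Lambda\subset\Lambda'$, the two sequences
\[
  d_k(P,\Lambda')-d_k(P,\Lambda)-2k[\Lambda':\Lambda],
  \qquad
  d_k(\Omega P,\Lambda)-d_k(P,\Lambda)
\]
are constant for large $k$.
\end{lemma}

\begin{proof}
The coordinates of finitely many generators of $P$ have a common right
denominator in $\A$. Hence there are a basis $e_1,\ldots,e_r$ of $V$ and an
integer $b\geq0$ with
\begin{equation}
  P\subset\bigoplus_i\A e_i,\qquad\Lambda\subset\bigoplus_it^b\fo\,e_i .
  \label{eq:sandwich}
\end{equation}
By Lemma~\ref{lem:basis},
\begin{equation}
  d_k(P,\Lambda)\leq r(k+b+1)^2\qquad(k\geq0).
  \label{eq:upper}
\end{equation}

Consider lattices $\Lambda_1\subset\Lambda_2\subset t\Lambda_1$. The quotient
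$L=\Lambda_2/\Lambda_1$ is a $\C(z)$-vector space of dimension
$s=[\Lambda_2:\Lambda_1]$. Let $W_k=W_k(P)$ be the image of
$t^{-k}P\cap\Lambda_2$ in $L$, so that
\[
  \dim_\C W_k=d_k(P,\Lambda_2)-d_k(P,\Lambda_1).
\]
For large $k$, the space $W_k$ spans $L$. Indeed, given $v\in\Lambda_2$,
choose $0\neq f\in\A$ with $fv\in P$, and let $j=\deg f$. Then $t^{-j}f$ is a
unit of $\fo$, and $t^{-j}fv\in t^{-k}P\cap\Lambda_2$ for every $k\geq j$.

If $f\in tz^m+\fo$, then $t^{-k-1}ft^k$ lies in $\fo$ and has residue
$q^{2km}z^m$. By Lemma~\ref{lem:basis}, the bimodule $\Omega^n$ contains such
an $f$ whenever $|n|\leq1$ and $|m-n|\leq1$. Consequently
\begin{equation}
  W_{k+1}(\Omega^nP)\supset z^n\bigl(z^{-1}W_k(P)+W_k(P)+zW_k(P)\bigr),
  \qquad n=-1,0,1 .
  \label{eq:inclusion}
\end{equation}
Take $n=0$ and apply \eqref{eq:expansion}. It follows that the integer
sequence
\[
  \nu_k(\Lambda_1,\Lambda_2)=\dim_\C W_k-2sk
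\]
is eventually nondecreasing.

For the pair $(t^{-1}\Lambda,\Lambda)$ one has $s=r$ and
$\dim W_k=d_k(P,\Lambda)-d_{k-1}(P,\Lambda)$. If $\nu_k$ tended to infinity,
so would $(d_k(P,\Lambda)-rk^2)/k$, contrary to \eqref{eq:upper}. Hence
$\nu_k(t^{-1}\Lambda,\Lambda)$ is eventually constant, for every lattice
$\Lambda$. In general,
\[
  \nu_k(\Lambda_1,\Lambda_2)+\nu_k(\Lambda_2,t\Lambda_1)
  =\nu_k(\Lambda_1,t\Lambda_1).
\]
Both terms on the left are eventually nondecreasing and their sum is
eventually constant, so each is eventually constant. Any inclusion
$\Lambda\subset\Lambda'$ is refined into finitely many steps of this kind by
the lattices $\Lambda+t^{-j}\Lambda'$. This proves the assertion about the
first sequence.

For the second, use the pair $(t^{-1}\Lambda,\Lambda)$. Since $\nu_k$ is
eventually constant, \eqref{eq:expansion} forces equality in
\eqref{eq:inclusion} for $n=0$ and large $k$. The case $n=1$ now reads
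$W_{k+1}(\Omega P)\supset zW_{k+1}(P)$. The module $\Omega P$ is also
finitely generated and spans $V$. The same argument applied to it, with
$n=-1$, gives $W_{k+1}(P)\supset z^{-1}W_{k+1}(\Omega P)$. Thus
$d_k(\Omega P,\Lambda)$ and $d_k(P,\Lambda)$ have the same increments for
large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
By Lemma~\ref{lem:minimal}, for $k\geq k_0$ the sequence
\[
  0\longrightarrow H^0(\cE)\longrightarrow\cE\cap t^k\Lambda
  \xrightarrow{\ z-Z\ }\Omega\cE\cap t^k\Lambda'
  \longrightarrow H^1_k(\cE)\longrightarrow0
\]
is exact. Its middle terms are finite-dimensional, and
\[
  \dim H^1_k(\cE)-\dim H^0(\cE)
  =\bigl(d_k(\Omega\cE,\Lambda')-d_k(\cE,\Lambda')\bigr)
  +\bigl(d_k(\cE,\Lambda')-d_k(\cE,\Lambda)\bigr).
\]
By Lemma~\ref{lem:count}, the right-hand side equals $2k[\Lambda':\Lambda]$
plus a constant for large $k$. Finally, $H^1(\cE)$ is the increasing union of
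the spaces $H^1_k(\cE)$.
\end{proof}

\begin{example}
In rank one the lattices of $\cQ$ are the sets $t^k\fo$. For
$0\neq\eta\in\Omega$, formula \eqref{eq:free} gives
$\irr(\cE_\eta)=\deg\eta\geq1$. Every nonstandard connection on $\A$
therefore has infinite-dimensional $H^1$.
\end{example}

\section{The quantum Birkhoff--Grothendieck theorem}
\label{sec:splitting}

\subsection{The splitting criterion}

\begin{theorem}[Splitting is equivalent to finiteness]\label{thm:splitting}
For a polynomial holomorphic bundle $\cE$ of rank $r$, the following
conditions are equivalent.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.3em]
\item $\cE\simeq\cO_q(k_1)\oplus\cdots\oplus\cO_q(k_r)$ for some integers
$k_1\geq\cdots\geq k_r$.
\item $H^1(\cE)$ is finite-dimensional.
\item $\irr(\cE)=0$.
\item $\nb$ is locally nilpotent on $M=\cS\otimes_{\A}\cE$.
\item $\cE$ has a rational holomorphic frame: $V$ has a $\cQ$-basis
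annihilated by $z-Z$.
\end{enumerate}
The integers in \textup{(a)} are determined by $\cE$.
\end{theorem}

The main implication left to prove is from (d) to (a). It follows from a
description of the holomorphic sections of an arbitrary bundle.

\subsection{The graded module of holomorphic sections}

By \eqref{eq:leibniz}, the space
\[
  N=N(\cE)=\ker(\nb:M\to M)=\bigoplus_{m\in\mathbb Z}H^0(\cE(m))
\]
is a graded left module over the quantum plane $\cR$. The last step of the
next proof adapts the usual Taylor expansion argument for locally nilpotent
derivations.

\begin{proposition}\label{prop:sections}
For every bundle $\cE$, the module $N$ is graded free over $\cR$, of rank at
most $r$. The multiplication map $\cS\otimes_{\cR}N\to M$ is injective, and
its image consists of the elements annihilated by some power of $\nb$.
\end{proposition}

\begin{proof}
\emph{Freeness.} Suppose that $0\neq s\in N$ has weight $n\geq0$. Since $M$
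is torsion-free, the $n+1$ elements $a^ic^{n-i}s$ of $H^0(\cE)$ are linearly
independent. By Theorem~\ref{thm:growth}, the weights of $N$ are therefore
bounded above. The algebra $\cR$ is generated in weight $-1$, so by the
graded Nakayama lemma it suffices to show that
$\operatorname{Tor}_1^{\cR}(\C,N)=0$. The Koszul resolution computes this
group as the middle homology of
\[
  N\xrightarrow{\ w\mapsto(cw,\,-qaw)\ }N^2
  \xrightarrow{\ (x,y)\mapsto ax+cy\ }N .
\]
Let $x,y\in N$ satisfy $ax+cy=0$, and put $w=c^*x-q^{-1}a^*y\in M$. Then
\[
  cw=cc^*x-a^*cy=(cc^*+a^*a)x=x,
\]
\[
  -qaw=-q^2c^*ax+aa^*y=(q^2c^*c+aa^*)y=y .
\]
Moreover $qc\,\nb w=\nb x=0$, so $w\in N$. Thus $N$ has a homogeneous basis
$(s_i)$ over $\cR$.

\emph{Injectivity.} Let $D$ act on $\cS\otimes_{\cR}N=\bigoplus_i\cS s_i$
through the coefficients. By \eqref{eq:leibniz}, the multiplication map
intertwines $D$ and $\nb$, so its kernel is stable under $D$. If this kernel
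were nonzero, local nilpotence would give a nonzero element in it that is
annihilated by $D$. By (F1) such an element lies in $\bigoplus_i\cR s_i=N$,
on which the map is injective. So the kernel is zero. In particular there are
at most $r$ elements $s_i$.

\emph{The image.} The operator $\nb$ is locally nilpotent on $\cS N$.
Conversely, let $\xi\in M$ be homogeneous with $\nb^{j+1}\xi=0$. We show that
$\xi\in\cS N$ by induction on $j$, the case $j=0$ being clear. Put
$s=\nb^j\xi\in N$. By \eqref{eq:leibniz} and (F2), both $\nb^j(a^j\xi)$ and
$\nb^j(c^{*j}s)$ are obtained from $a^js$ by multiplying by nonzero scalars.
Hence $a^j\xi-\lambda c^{*j}s$ is annihilated by $\nb^j$ for a suitable
$\lambda\in\C$, and $a^j\xi\in\cS N$ by induction. Using $a^{*j}s$ in the
same way gives $c^j\xi\in\cS N$. The polynomials
\[
  a^{*j}a^j=\prod_{i=0}^{j-1}(1-q^{-2i}t),\qquad c^{*j}c^j=t^j
\]
in $t$ are coprime. Thus $1\in\cS a^j+\cS c^j$, and $\xi\in\cS N$.
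\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:splitting}]
Conditions (b) and (c) are equivalent by Theorem~\ref{thm:growth}.

(a)$\Rightarrow$(e). For $\cE=\cL_n$ one has $V=\cQ c^{-n}$, and
$Zv=q^{-n}vz$ by \eqref{eq:inner}. Since $zc=qcz$, the vector $c^{-n}$ is
annihilated by $z-Z$.

(e)$\Rightarrow$(c). If $Zv_i=zv_i$ for a basis $(v_i)$, then $Z$ preserves
the lattice $\bigoplus_i\fo v_i$.

(c)$\Rightarrow$(d). Let $Z$ preserve $\Lambda$. All the operators
\eqref{eq:twisted} then preserve every $t^k\Lambda$. An element
$\xi\in M_{-2n}$ corresponds to an element of $\Omega^n\cE\cap t^k\Lambda$
for some $k$, and so $\nb^j\xi$ corresponds to an element of
$\Omega^{n+j}\cE\cap t^k\Lambda$. Choose a basis as in \eqref{eq:sandwich},
with $P=\cE$. The coordinates of this element lie in
$\Omega^{n+j}\cap t^{k+b}\fo$, which is zero for $n+j>k+b$ by
Lemma~\ref{lem:basis}. If $\xi$ has odd weight, apply this to $c\xi$ and use
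$\nb^j(c\xi)=q^jc\,\nb^j\xi$.

(d)$\Rightarrow$(a). By Proposition~\ref{prop:sections},
$M=\bigoplus_{i=1}^r\cS s_i$, where $s_i\in N$ is homogeneous of some weight
$k_i$. Taking weight zero gives $\cE=\bigoplus_i\cL_{-k_i}s_i$. Since
$\nb(xs_i)=D(x)s_i$, the $i$th summand is $\cO_q(k_i)$.

The $k_i$ are unique because they are the weights of the graded vector space
$\C\otimes_{\cR}N$.
\end{proof}

\begin{remark}[A finite test]
The criterion can be checked by linear algebra. If the entries of $B$ have
degree at most $d$, then $\fo^r\subset t^d\fo^r$ is an admissible pair for
$\cE_B$, of index $rd$. Whenever $\det(\mu\iota-\zeta)$ vanishes identically,
the proof of Lemma~\ref{lem:minimal} produces a pair of smaller index. After
at most $rd$ steps the determinant is nonzero. This is the only consequence
of minimality used in Section~\ref{sec:growth}, so $\cE_B$ is a sum of
standard lines exactly when the last pair has index zero.
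\end{remark}

\subsection{Generation by standard lines and comparison with sheaves}

The first consequence answers the generation problem of
\cite[Section~5.4]{AKL}.

\begin{corollary}\label{cor:generation}
For a bundle $\cE$, each of the following conditions is equivalent to those
of Theorem~\ref{thm:splitting}.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.3em]
\item $\cE$ has a finite filtration with standard line quotients.
\item $\cE$ lies in the thick subcategory generated by the standard lines in
the triangulated Dolbeault category of \cite[Section~4.2]{AKL}.
\item $H^1(\cE(m))=0$ for some $m$.
\item $\cE(m)$ is generated by its holomorphic sections for some $m$.
\item $\cE$ has an injective morphism to a finite sum of standard lines.
\end{enumerate}
\end{corollary}

\begin{proof}
A sum of standard lines has all five properties. Finite-dimensionality of
total cohomology is preserved by extensions, shifts, cones and summands, so
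(i) and (ii) imply (b). Condition (d) is invariant under twisting, so (iii)
implies (d) by the theorem applied to $\cE(m)$. Condition (iv) gives
$M=\cS N$, hence (d). In case (v), intersecting a $Z$-stable lattice with the
subspace $V$ gives (c).
\end{proof}

The problem of relating holomorphic modules to noncommutative projective
geometry is discussed in \cite{BS} and \cite[Section~7]{AKL}. Let
$\operatorname{qgr}\cR$ be the category of finitely generated graded
$\cR$-modules modulo finite-dimensional ones. It is equivalent to
$\operatorname{coh}(\mathbb P^1)$, and this identifies the category of
finitely generated graded free $\cR$-modules with that of vector bundles
\cite{AVdB,Zhang}; see also \cite[Theorem~7.7]{AKL}.

\begin{corollary}[The range of the sheaf comparison]\label{cor:sheaves}
The functor $\cE\mapsto N(\cE)$ gives an equivalence between bundles with
$\dim H^1(\cE)<\infty$ and algebraic vector bundles on $\mathbb P^1$. It
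takes $\cO_q(k)$ to $\cO(k)$, preserves and reflects short exact sequences,
and preserves $H^0$ and $H^1$. No other polynomial holomorphic bundle has the
cohomology of a coherent sheaf on $\mathbb P^1$.
\end{corollary}

\begin{proof}
By (F1), Proposition~\ref{prop:sections} and Theorem~\ref{thm:splitting},
the functor $N\mapsto(\cS\otimes_{\cR}N)_0$ is an inverse equivalence. By
(F1), a short exact sequence of split bundles gives an exact sequence of the
spaces $H^0(\cE(m))$ for $m\gg0$, hence an exact sequence in
$\operatorname{qgr}\cR$.

Conversely, a complex of finitely generated graded free modules that is
exact in $\operatorname{qgr}\cR$ has finite-dimensional homology. One has
$\operatorname{Tor}_\bullet^{\cR}(\cS,\C)=0$, because the Koszul complex
tensored with $\cS$ is the sum of the twists of the quantum Euler sequence
\cite[Section~3.2]{AKL}. A bounded such complex therefore becomes exact after
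tensoring with $\cS$.

On both sides, $H^0$ is the space of morphisms from the trivial line, and
$H^1$ is the space of extensions of the trivial line. Both categories are
closed under extensions, so these spaces correspond. The last assertion holds
because coherent sheaves on $\mathbb P^1$ have finite-dimensional cohomology.
\end{proof}

\section{The holomorphic splitting conjecture}
\label{sec:nonsplit}

Conjecture~2.10 of \cite{AKL} allows the summands to be modules $\cL_n$ with
arbitrary connections, so it is not decided by Theorem~\ref{thm:splitting}.
We show that such a decomposition usually does not exist, and that it is
unique when it does.

\subsection{Irreducibility of very general connections}

Call a bundle of rank $r$ \emph{irreducible} if it has no submodule $\cE'$ of
rank $0<s<r$ with $\nb\cE'\subset\Omega^{0,1}(\A)\otimes_{\A}\cE'$. For
$d\geq1$, let $\mathcal B_{r,d}$ be the finite-dimensional space of matrices
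in $M_r(\Omega)$ whose entries have degree at most $d$.

\begin{theorem}[Very general irreducibility]\label{thm:generic}
Let $r\geq2$ and $d\geq1$. The bundle $\cE_B$ is irreducible for every
$B\in\mathcal B_{r,d}$ outside a countable union of proper Zariski-closed
subsets. In particular, for almost every $B$ it is not a direct sum of
bundles of rank one.
\end{theorem}

\begin{proof}
Let $\beta(z)\in M_r(\C[z,z^{-1}])$ be the symbol of $B$ in degree $d$. It
depends linearly on $B$ and defines a $q$-difference operator on row vectors,
\[
  T_B:\C(z)^r\longrightarrow\C(z)^r,\qquad (T_Bv)(z)=v(q^{2d}z)\,\beta(z).
\]
A holomorphic submodule of rank $s$ spans a $Z$-stable subspace
$V'\subset\cQ^r$ of dimension $s$. The module $V'\cap\fo^r$ is a direct
summand of $\fo^r$, since the quotient is finitely generated and
torsion-free. Its image in $\C(z)^r$ therefore has dimension $s$. For
$\xi\in V'\cap\fo^r$ with residue $v$, the element
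\[
  -t^{-d}Z\xi=(t^{-d}\xi t^d)(t^{-d}B)-t^{-d}\xi z
\]
lies in $V'\cap\fo^r$ and has residue $T_Bv$. Hence $\cE_B$ is irreducible
whenever $T_B$ preserves no proper nonzero $\C(z)$-subspace.

We first find one such $B$. Let $B^\circ=t^d\beta^\circ$, where
$\beta^\circ_{i,i+1}=1$ for $i<r$, $\beta^\circ_{r,1}=z$, and all other
entries are zero. For $0\neq v=(v_1,\ldots,v_r)$ put
\[
  \rho(v)=\min_i\bigl(r\operatorname{ord}_{z=0}v_i+i\bigr).
\]
Then $\rho(T_{B^\circ}v)=\rho(v)+1$, whereas multiplication by a nonzero
rational function changes $\rho$ by a multiple of $r$. In a nontrivial linear
combination of $v,T_{B^\circ}v,\ldots,T_{B^\circ}^{r-1}v$, the nonzero terms
thus have distinct values of $\rho$ and cannot cancel. So the only nonzero
invariant subspace is $\C(z)^r$.

To pass to general $B$ we use exterior powers, as in Beke's classical test
for factoring differential operators. For $0<s<r$ and $m\geq0$, let $Y_{s,m}$
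be the set of $B$ with the following property: there is a nonzero
$w\in\bigwedge^s\C[z]^r$ of degree at most $m$, decomposable over $\C(z)$,
such that $w(q^{2d}z)\bigwedge^s\beta(z)$ and $w(z)$ are linearly dependent
over $\C(z)$. These conditions are polynomial in $B$ and homogeneous
polynomial in the finitely many coefficients of $w$. Since projective space
is complete, $Y_{s,m}$ is Zariski closed.

If $T_B$ has an invariant subspace of dimension $s$, its Pl\"ucker vector
shows that $B\in Y_{s,m}$ for some $m$. Conversely, if $B\in Y_{s,m}$ and
$\det\beta\neq0$, the subspace defined by $w$ is invariant. As
$\det\beta^\circ\neq0$, the matrix $B^\circ$ lies in none of the $Y_{s,m}$,
and these sets are proper.
\end{proof}

\begin{example}
One has $[z,B_+]=(1-q^2)t$ and $[z,B_0]=(q^2-1)tz$. The argument for
$B^\circ$ is unaffected by rescaling its nonzero entries. Therefore
\[
  \nb=\bar\partial+\lambda
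  \begin{pmatrix}0&\bar\partial B_+\\ \bar\partial B_0&0\end{pmatrix}
\]
is an irreducible connection on $\A^2$ for every $\lambda\neq0$, however
small. The Riccati equations of \cite[Section~6]{AKL} have no solution for
this connection, even in $\cQ$.
\end{example}

\subsection{Wildness and the rank-one case}

For a pair $X=(X_1,X_2)$ of complex $r\times r$ matrices, put
\[
  B(X)=t^2z^3I_r+tX_1+tzX_2\in M_r(\Omega).
\]

\begin{theorem}[Strict wildness]\label{thm:wild}
The assignment $X\mapsto\cE_{B(X)}$ is a fully faithful exact functor from
finite-dimensional modules over the free algebra on two generators to
polynomial holomorphic bundles.
\end{theorem}

\begin{proof}
By \eqref{eq:free}, a morphism $\cE_{B(X)}\to\cE_{B(X')}$ is right
multiplication by a matrix $g$ over $\A$ with
\[
  (z-B(X))\,g=g\,(z-B(X')).
\]
Suppose that $g\neq0$. Let $k\geq0$ be the largest degree of its entries, and
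let $g_k(z)\neq0$ be its symbol in degree $k$. Comparing symbols in degree
$k+2$ gives $q^{6k}g_k(z)=g_k(q^4z)$. Every monomial $z^m$ occurring in $g_k$
therefore has $4m=6k$. But $|m|\leq k$ by Lemma~\ref{lem:basis}, so $k=0$ and
$g$ is a complex matrix. The equation now says exactly that $X_ig=gX_i'$ for
$i=1,2$. Exactness is clear on the underlying modules.
\end{proof}

Taking $X_1$ to be a Jordan block and $X_2=0$ gives indecomposable bundles of
every rank that are filtered by holomorphic lines. So the filtration theorem
of \cite{AKL} does not extend to nonstandard line quotients.

In rank one, the conjecture already fails for the underlying module. The
following construction is of the kind used by Stafford \cite{Stafford}.

\begin{proposition}\label{prop:rank-one}
There is a bundle of rank one whose underlying module is not isomorphic to
any $\cL_n$.
\end{proposition}

\begin{proof}
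Every finitely generated projective module has a $\bar\partial$-connection,
so it suffices to find the module. Put $x=1+t$ and $y=1+B_-$. Since
$yx-(1+q^2t)y=(1-q^2)t$, we have $\A x+\A y=\A$. The left ideal
$I=\{f:fy\in\A x\}$ is isomorphic to the kernel of the resulting surjection
$\A^2\to\A$. Hence $I\oplus\A\simeq\A^2$. Also, $f\mapsto fy$ induces an
isomorphism $\A/I\simeq\A/\A x$.

Suppose that $I\simeq\cL_n$. The winding number of $\cL_n$ is $-n$
\cite{KLvS} and is a stable invariant, so $n=0$ and $I=\A g$ for some $g$.
The ideal $I$ contains $g_0=(1+t)(1+q^2t)$. Grade the domain $\A$ by powers
of $z$. The factors of $g_0$ are then homogeneous. By \eqref{eq:relations}, a
product of homogeneous elements of opposite nonzero degrees is divisible by
$t$, so $g\in\C[t]$. The two homogeneous components of $gy\in\A x$ show that
$1+t$ and $1+q^2t$ both divide $g$. Thus $I=\A g_0\subsetneq\A x$. The
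noetherian module $\A/I$ is then isomorphic to a proper quotient of itself,
which is impossible.
\end{proof}

\subsection{Uniqueness of decompositions}

The next proof uses the bounded-perturbation argument that was applied in
\cite{Graveman} to the sections of a line bundle.

\begin{theorem}[Krull--Schmidt property]\label{thm:KS}
The space of morphisms between any two bundles is finite-dimensional. Every
bundle is a finite direct sum of indecomposable bundles, which are unique up
to order and isomorphism. In particular, a decomposition into bundles of rank
one is unique whenever it exists.
\end{theorem}

\begin{proof}
After adding complementary modules with arbitrary connections, we may assume
that both modules are free. A morphism is then a matrix $g$ over $\A$
satisfying $Dg=Cg-gC'$, for fixed matrices $C,C'$ over $\cL_{-2}$. Left
multiplication by an element of $\cS$ is bounded for the norm in (F3). So is
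right multiplication, because elements of $\cS$ are analytic for the modular
group of $h$. Hence there is a constant $K$ with $\|Dg\|\leq K\|g\|$ for all
solutions $g$.

An infinite-dimensional space of solutions would contain, for every $l_0$, a
nonzero matrix with entries in $\bigoplus_{l>l_0}V_l$. For large $l_0$ this
contradicts (F3). Thus morphism spaces are finite-dimensional. The image and
kernel of an idempotent morphism are bundles, so an indecomposable bundle has
a local endomorphism algebra. The Krull--Schmidt theorem now applies, as in
\cite{Atiyah}.
\end{proof}

\section{The twisted variational principle}
\label{sec:variational}

We turn to \cite[Conjecture~2.7]{AKL}. The proof reduces a covariant cocycle
to a positive form at the classical point of the quantum sphere. That form is
split into a Gaussian and a non-Gaussian part, by the method that
Sch\"urmann and Skeide used for L\'evy processes on $\mathrm{SU}_q(2)$
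\cite{SS}. We then show that pairing with the Bott projection detects only
the Gaussian part. Bounding a positive cocycle by such a pairing goes back to
\cite{Connes}; see \cite{Landi} for the quantum sphere.

\subsection{The covariant positive slice}

Let $\Omega^\bullet_{\mathrm{univ}}$ be the universal differential algebra of
$\A$, with $(f_0\,df_1)^*=d(f_1^*)f_0^*$. As in \cite{AKL} we use normalized
cochains, which are the linear functionals on
$\Omega^\bullet_{\mathrm{univ}}$. The modular automorphism is defined by
$h(xy)=h(\sigma(y)x)$, and
\[
  \sigma(t)=t,\qquad\sigma(B_\mp)=q^{\pm2}B_\mp,\qquad h(t)=(1+q^2)^{-1}.
\]
A $2$-cochain $\Psi$ is a twisted Hochschild cocycle if
$\Psi(\theta f)=\Psi(\sigma(f)\theta)$ for all $2$-forms $\theta$ and all
$f\in\A$. It is \emph{positive} if $\Psi(\omega\omega^*)\geq0$ for all
$1$-forms $\omega$. It is \emph{covariant} if
$(\id\otimes\Psi)\Delta\theta=\Psi(\theta)1$. For a $1$-cochain $\psi$,
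\[
  (b_\sigma\psi)(\omega\,df)=\psi(\sigma(f)\omega-\omega f),\qquad
  (B_\sigma\psi)(f)=\psi(df).
\]
In our notation the KLvS cocycle is
\[
  \varphi_q(f_0\,df_1\,df_2)=\int_hf_0\,\partial f_1\,\bar\partial f_2
  =q^2h\bigl(f_0\,D(f_1^*)^*\,Df_2\bigr).
\]
The slice $\mathscr C^{\mathrm{cov}}_{q,+}$ of \cite{AKL} is the set of
covariant positive twisted cocycles in $\varphi_q+b_\sigma(\ker B_\sigma)$.

\begin{theorem}[Variational characterization of the KLvS cocycle]
\label{thm:variational}
For every $\Psi\in\mathscr C^{\mathrm{cov}}_{q,+}$, the cocycle
$\Psi-\varphi_q$ is positive. If
$G=\sum_\alpha dx_\alpha(dx_\alpha)^*$ is nonzero and invariant under
$\Delta$, then
\[
  \Psi(G)\geq\varphi_q(G),
\]
with equality only for $\Psi=\varphi_q$.
\end{theorem}

\subsection{Reduction to the classical point}

Let $\Psi$ be a covariant positive twisted cocycle. A $2$-form $\theta$ lies
in a finite-dimensional subcomodule, so the functional
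$f\mapsto\Psi(f\theta)$ vanishes on all but finitely many $V_l$. The pairing
$h(ff')$ is nondegenerate on each $V_l$ and vanishes between different ones.
Hence there is a unique $g(\theta)\in\A$ with
\[
  \Psi(f\theta)=h(fg(\theta))\qquad(f\in\A).
\]
By uniqueness, $g$ is left $\A$-linear and commutes with $\Delta$. The
cocycle identity makes it right $\A$-linear. For a $1$-form $\omega$,
\[
  h\bigl(fg(\omega\omega^*)f^*\bigr)=\Psi\bigl(f\omega(f\omega)^*\bigr)\geq0
  \qquad(f\in\A).
\]
The Haar state is faithful on the $C^*$-completion, so $g(\omega\omega^*)$ is
positive there. Let $\epsilon$ be the counit and put
$\gamma=\epsilon\circ g$. Then
\begin{equation}
  \gamma(\omega\omega^*)\geq0,\qquad
  \gamma(f\theta)=\gamma(\theta f)=\epsilon(f)\gamma(\theta),\qquad
  g=(\id\otimes\gamma)\Delta .
  \label{eq:gamma}
\end{equation}

On $\fm=\A\cap\ker\epsilon$, consider the positive form
$\langle x,y\rangle=\gamma(dx^*\,dy)$. By \eqref{eq:gamma}, both
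$\langle x,fy\rangle$ and $\langle f^*x,y\rangle$ equal
$\gamma(dx^*\,f\,dy)$. Thus left multiplication gives a $*$-representation of
$\A$ on the associated Hilbert space $\cH$. It is bounded, with
$0\leq t\leq1$, because $\A$ is generated by the entries of the projection
\[
  p=\begin{pmatrix}1-q^2t&B_-\\B_+&t\end{pmatrix}.
\]
Write $\cH=\cH_0\oplus\cH_1$, where $\cH_0=\ker t$ and
$\cH_1=\cH_0^\perp$. By \eqref{eq:relations}, $\fm$ acts as zero on $\cH_0$,
so both summands are invariant. Let $[x]=[x]_0+[x]_1$ denote the class of
$x\in\fm$.

Put $x_-=-q\,\epsilon(Dx)$ and $x_+=\overline{(x^*)_-}$. One has
$DB_-=-q^{-1}a^2$, $DB_+=c^2$ and $t\in\fm^2$. It follows that
$x\equiv x_+B_++x_-B_-$ modulo $\fm^2$. The circle action
$B_\pm\mapsto e^{\pm is}B_\pm$ is induced by $\Delta$ and preserves
$\epsilon$. It therefore acts unitarily on $\cH$, commuting with $t$, and so
$[B_+]_0\perp[B_-]_0$. Hence
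\begin{equation}
  \gamma(dx^*\,dx)=\alpha_+|x_+|^2+\alpha_-|x_-|^2+\|[x]_1\|^2,
  \qquad\alpha_\pm=\|[B_\pm]_0\|^2 .
  \label{eq:decomposition}
\end{equation}
For $\varphi_q$, the corresponding functional is given by
$\gamma_q(dx^*\,dx)=|x_-|^2$.

Let $\mu$ be the spectral measure of $t$ at the vector $[t]_1$. The relations
\eqref{eq:relations} give $t[B_\mp]_1=q^{\mp2}B_\mp[t]_1$, and therefore
\[
  (t+\delta)^{-1}t\,[B_\mp]_1=B_\mp(t+q^{\pm2}\delta)^{-1}[t]_1
  \qquad(\delta>0).
\]
Take norms and let $\delta$ tend to zero. Since $t$ is injective on $\cH_1$,
monotone convergence gives
\begin{equation}
  \|[B_-]_1\|^2=\int\frac{1-s}{s}\,d\mu(s),\qquad
  \|[B_+]_1\|^2=q^2\int\frac{1-q^2s}{s}\,d\mu(s).
  \label{eq:measure}
\end{equation}
As $\|[t]\|^2=\int d\mu$, the contribution of $\cH_1$ cancels in the
following combination:
\begin{equation}
  J(\Psi):=\|[B_-]\|^2-q^{-2}\|[B_+]\|^2+(1-q^2)\|[t]\|^2
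  =\alpha_--q^{-2}\alpha_+ .
  \label{eq:J}
\end{equation}

\subsection{The Bott pairing and the minimizer}

\begin{lemma}\label{lem:bott}
One has $J(\Psi)=1$ for every $\Psi\in\mathscr C^{\mathrm{cov}}_{q,+}$.
\end{lemma}

\begin{proof}
Put $\trq Y=q^2Y_{11}+Y_{22}$, $\omega=(2p-1)\,dp$ and $\Theta=\omega\,dp$.
The weights $(w_1,w_2)=(q^2,1)$ satisfy $w_i\sigma(p_{ji})=w_jp_{ji}$, and
$p\omega-\omega p=dp$. Thus
\[
  (b_\sigma\psi)(\trq\Theta)=\psi\bigl(\trq(p\omega-\omega p)\bigr)
  =(B_\sigma\psi)(\trq p).
\]
It follows that $\Psi(\trq\Theta)$ is constant on the slice.

Let $U$ be the fundamental unitary matrix of $\cS$, with first column
$(a,c)^{\mathrm t}$. Then
$\Delta p_{ij}=\sum_{k,l}U_{ik}(U_{jl})^*\otimes p_{kl}$, and by unitarity
the same formula holds for $\Theta$. By \eqref{eq:gamma},
$g(\Theta)=U\gamma(\Theta)U^*$. Since $\Theta$ commutes with $p$, the matrix
$\gamma(\Theta)$ commutes with $\epsilon(p)=\operatorname{diag}(1,0)$. It is
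therefore diagonal, with entries
\[
  \lambda_1=q^4\|[t]\|^2+\|[B_+]\|^2,\qquad
  \lambda_2=-\|[B_-]\|^2-\|[t]\|^2 .
\]
So $g(\Theta)=\lambda_1p+\lambda_2(1-p)$. Using $h(\trq p)=1$ and
$h(\trq(1-p))=q^2$, we obtain
\[
  \Psi(\trq\Theta)=\lambda_1+q^2\lambda_2=-q^2J(\Psi).
\]
Hence $J(\Psi)=J(\varphi_q)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:variational}]
Put $\gamma'=\gamma-\gamma_q$. By \eqref{eq:J} and Lemma~\ref{lem:bott},
$\alpha_-=1+q^{-2}\alpha_+$. Formula \eqref{eq:decomposition} becomes
\begin{equation}
  \gamma'(dx^*\,dx)=\alpha_+\bigl(|x_+|^2+q^{-2}|x_-|^2\bigr)+\|[x]_1\|^2
  \geq0\qquad(x\in\fm).
  \label{eq:difference}
\end{equation}
If $\omega=\sum_jf_j\,dy_j$, then
$\gamma'(\omega\omega^*)=\gamma'(dy\,dy^*)$ with
$y=\sum_j\epsilon(f_j)y_j$. Thus $\gamma'$ is positive. Writing
$\Delta\omega=\sum_iv_i\otimes\omega_i$, we get
\[
  (\Psi-\varphi_q)(\omega\omega^*)
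  =\sum_{i,j}h(v_iv_j^*)\,\gamma'(\omega_i\omega_j^*)\geq0,
\]
because both matrices are positive semidefinite. This proves the first
assertion and the inequality.

Suppose that equality holds. Since $\Delta G=1\otimes G$, this means that
$\gamma'(G)=0$. The tensor $\sum_\alpha x_\alpha\otimes x_\alpha^*$ in
$(\A/\C)^{\otimes2}$ is nonzero and invariant. Its support in the second
factor is the span of the $x_\alpha^*$. This span is therefore a nonzero
subcomodule of $\A/\C$, and it contains the image of some $V_l$ with
$l\geq1$. By the Cauchy--Schwarz inequality, \eqref{eq:difference} vanishes
at $x=y-\epsilon(y)$ for every $y\in V_l$.

The functional $y\mapsto y_-$ is nonzero on $V_l$, because
$D=(\id\otimes\epsilon D)\Delta$ is nonzero there by (F3). Hence
$\alpha_+=0$. Next, the extreme weight vector $B_+^l$ lies in $V_l$, so
$B_+^{l-1}[B_+]_1=0$. By \eqref{eq:relations}, $B_+$ is injective on $\cH_1$,
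and so $[B_+]_1=0$. Now \eqref{eq:measure} gives $\mu=0$, whence
$[t]_1=[B_-]_1=0$. The elements $B_\pm$ and $t$ generate $\fm$ as a left
ideal, so $\cH_1=0$. Therefore $\gamma'=0$, and $\Psi=\varphi_q$ by
\eqref{eq:gamma}.
\end{proof}

\end{document}
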